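\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Tunneling by direct integration]
{Tunneling for the $\overline{\partial}$-operator by direct integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the tunneling asymptotics and the Weyl law of
Sj\"ostrand and Vogel for the small singular values of a weighted
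semiclassical $\overline{\partial}$-operator on the cylinder and on the
torus. For each Fourier mode, two integrations write the inverse as an
explicit operator of rank one plus an operator dominated by a Gaussian
convolution. The resulting estimates are uniform up to the points where
the Poisson bracket vanishes. We also correct a factor $\sqrt2$ and some
other details in the original statements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textbf{The setting.}
A non-selfadjoint semiclassical operator with analytic symbol $p$ has
exponentially accurate quasimodes at the zeros of $p$ where
$\frac1i\{p,\overline p\}>0$, see \cite{DSZ04}. Finding the size and the
number of the corresponding singular values is a tunneling problem.
Sj\"ostrand and Vogel \cite{SV} solved it for two models of
$\overline\partial$ type. They separate variables and apply the
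Helffer--Sj\"ostrand theory of multiple wells to a pair of Witten
Laplacians. Rescalings and weighted estimates then cover the modes for
which $\{p,\overline p\}$ is small or large. Hitrik, Sj\"ostrand and Vogel
\cite{HSV} have since treated general weights on compact Riemann surfaces,
obtaining a Weyl law with remainder $o(1/h)$.

The separated operators are of first order, and such operators have also
been studied directly. Hager \cite{Ha06} and Bordeaux Montrieux
\cite[Section 2.2]{BM13} solve the equation locally by integration, bound
the local solution operators by Schur's lemma, and glue them with cutoffs
into the inverse of a Grushin problem. Together with a rescaling, this
already gives the smallest singular value on the line
\cite[Proposition 1.1, Corollary 1.4]{BM13}; for the circle see
\cite{Vo14}. Arnal and Siegl \cite{AS22} obtain the leading term on the
line from a weighted Schur test.

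The aim of this paper is to prove all four theorems of \cite{SV} by one
elementary computation. The idea of integrating from a turning point, and
of viewing the inverse as a rank one operator plus a smaller one, is taken
from \cite{Ha06,BM13}. Using a point value as the auxiliary datum also
appears in \cite{SZ07}, for $hD_x-z$ on the circle. Our simplification is to
cut $Y$ (defined below) exactly at the turning points. No gluing is then
needed, and one gets the exact formula \eqref{eq:inverse}. A single
inequality, Lemma \ref{lem:phase}, controls both of its terms for all values
of the parameters, so there is no rescaling either. The almost elliptic
modes follow by monotonicity. Beyond basic spectral theory we use only
Taylor's formula and Young's convolution inequality.

\medskip
\textbf{The model.}
Let $S^1=\R/2\pi\Z$, and let either $Y=\R$, $\phi(y)=y^3/3$, or $Y=S^1$,
$\phi(y)=\sin y$. With $z=x+iy$, let $P$ be the closure in
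$L^2(S^1_x\times Y_y)$ of
\begin{equation*}
 2\,\e^{-\phi/h}\circ hD_{\overline z}\circ\e^{\phi/h}
 =hD_x+h\partial_y+\phi'(y),\qquad 0<h\leq h_0 .
\end{equation*}
Its symbol is $p=\xi+i\eta+\phi'(y)$, and $\{p,\overline p\}=2i\phi''$.
Fourier series in $x$ give
\begin{equation}\label{eq:sum}
 P\simeq\bigoplus_{\xi\in h\Z}P_\xi,\qquad
 P_\xi=h\partial_y+f'(y),\qquad f(y)=\xi y+\phi(y).
\end{equation}
We consider $P_\xi$ for all real $\xi$, with domain
$\mathcal D=\{u\in H^1(\R);\,y^2u\in L^2\}$ or $\mathcal D=H^1(S^1)$. In
both cases $f$ is regarded as an odd function on $\R$. Put
\begin{equation*}
 \rho=\rho(\xi)=\begin{cases}-\xi,&Y=\R,\\ 1-|\xi|,&Y=S^1.\end{cases}
\end{equation*}
When $\rho>0$, $f'$ has two zeros in $Y$, the turning points
$y_+$ and $y_-=-y_+$. They are labelled so that $\phi''(y_\pm)=\pm\kappa$
with $\kappa>0$:
\begin{equation*}
\begin{array}{lll}
 y_+=\sqrt\rho,&\kappa=2\sqrt\rho,&Y=\R,\\[2pt]
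 y_+=-\arccos(-\xi)\in\,]-\pi,0[,\quad&\kappa=\sqrt{1-\xi^2},\quad&Y=S^1.
\end{array}
\end{equation*}
In both cases $\sqrt\rho\leq\kappa\leq2\sqrt\rho$. The set
$\Sigma_+=\{p=0,\ \frac1i\{p,\overline p\}>0\}$ is given by $\rho(\xi)>0$,
$y=y_+(\xi)$, $\eta=0$. The symplectic form $\sigma$ restricts to
$d\xi\wedge dx$ on it.

The action $S_0(\xi)$ is the distance in $Y$ from $y_+$ to $y_-$ for the
Lithner--Agmon metric $f'(y)^2dy^2$. We also view it as a function on
$\Sigma_+$. On the line, $S_0=f(y_-)-f(y_+)=\frac43\rho^{3/2}$. On the
circle, the two arcs from $y_+$ to $y_-$ have the lengths
\begin{equation}\label{eq:arcs}
 S_r=f(y_-)-f(y_+),\qquad S_l=f(y_--2\pi)-f(y_+)=S_r-2\pi\xi,
\end{equation}
and $S_0=\min(S_l,S_r)$. Since $f'(y_\pm)=0$, we have
$\partial_\xi S_r=y_--y_+$. It follows that $S_0$ depends only on $\rho$,
with $dS_0/d\rho=2\arccos(1-\rho)$, and that it tends to $0$ with $\rho$.
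Thus in both models
\begin{equation}\label{eq:S}
 dS_0/d\rho\asymp\rho^{1/2},\qquad S_0\asymp\rho^{3/2}\asymp\kappa^3 .
\end{equation}

\section{The main result}

Let $t_0(\xi)\leq t_1(\xi)\leq\dots$ be the singular values of $P_\xi$,
that is, the eigenvalues of $(P_\xi^*P_\xi)^{1/2}$. By \eqref{eq:sum}, the
singular values of $P$, counted with multiplicity, are the $t_k(\xi)$ with
$k\geq0$ and $\xi\in h\Z$.

\subsection{Weyl asymptotics}
We start with the modes for which $P_\xi$ is elliptic or nearly so.

\begin{thm}\label{thm:edge}
For every $C_0>0$ there is an $h_0>0$ such that, uniformly for
$\rho\leq C_0h^{2/3}$ and $h\leq h_0$,
\begin{equation*}
 t_0(\xi)\asymp|\rho|+h^{2/3}.
\end{equation*}
\end{thm}

The central statement is the tunneling formula.

\begin{thm}\label{thm:tunnel}
Let $\theta=1$ when $Y=\R$ and $\theta=1-\e^{-2\pi|\xi|/h}$ when $Y=S^1$.
For $h_0$ small enough, and uniformly for all $\xi$ with $\rho>0$,
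\begin{equation}\label{eq:tunnel}
 t_0(\xi)=T(\xi)\bigl(1+\mO(h\rho^{-3/2})\bigr),\qquad
 T(\xi):=\Bigl(\frac{\kappa h}{\pi}\Bigr)^{1/2}\theta\,\e^{-S_0/h}.
\end{equation}
\end{thm}

Here
\begin{equation}\label{eq:bracket}
 \Bigl(\frac\kappa\pi\Bigr)^{1/2}
 =\Bigl(\frac{|\{p,\overline p\}(y_+)|}{2\pi}\Bigr)^{1/4}
  \Bigl(\frac{|\{p,\overline p\}(y_-)|}{2\pi}\Bigr)^{1/4}.
\end{equation}
On the circle, $\theta\,\e^{-S_0/h}=|\e^{-S_l/h}-\e^{-S_r/h}|$. On the line,
\eqref{eq:tunnel} reads
\begin{equation}\label{eq:airy}
 t_0(\xi)=\sqrt{2h/\pi}\;|\xi|^{1/4}\,\e^{-4|\xi|^{3/2}/3h}
 \bigl(1+\mO(h|\xi|^{-3/2})\bigr).
\end{equation}

Each mode carries at most one small singular value.

\begin{thm}\label{thm:gap}
For all $h>0$ and all $\xi$ with $\rho>0$,
\begin{equation*}
 t_1(\xi)\geq\frac{\sqrt{\kappa h}}{2\pi}\geq\frac{h^{1/2}\rho^{1/4}}{2\pi}.
\end{equation*}
\end{thm}

Let $N(I)$ be the number of singular values of $P$ in the interval $I$, and
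put
\begin{equation*}
 W(a,b)=\frac1{2\pi h}\int_{S_0^{-1}([a,b])}\bigl|\sigma|_{\Sigma_+}\bigr|
 =\frac1h\,\bigl|\{\xi;\ a\leq S_0(\xi)\leq b\}\bigr| .
\end{equation*}

\begin{thm}\label{thm:weyl}
For every $K\geq1$ there is a $C_0>0$ such that the following holds. If
\begin{equation*}
 0<\delta\leq\frac12,\qquad C_0h\leq\frac{\delta^{3/2}}{\log\delta^{-1}},
 \qquad \frac{\delta^{3/2}}K\leq a<b\leq K,
\end{equation*}
then
\begin{align}
 N\bigl([\sqrt h\,\e^{-b/h},\sqrt h\,\e^{-a/h}]\bigr)
 &=W(a,b)+\mO_K(1)\frac{\log\delta^{-1}}{\sqrt\delta},\label{eq:weyl1}\\
 N\bigl([\e^{-b/h},\e^{-a/h}]\bigr)
 &=W(a,b)+\mO_K(1)\frac{\log h^{-1}}{\sqrt\delta}.\label{eq:weyl2}
\end{align}
\end{thm}

\subsection{Comparison with the original statements}
These are Theorems 2.1, 2.3, 2.4 and 2.5 of \cite{SV}; we refer throughout
to the arXiv version of March 2023. Formula \eqref{eq:tunnel} covers the
compact, degenerate and large $|\xi|$ regimes of that paper at once. It
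needs no additive error $\mO_\varepsilon(\e^{(\varepsilon-3S_0)/h})$, even
near $\xi=0$ on the circle. In three respects the statements printed there
have to be corrected.

\smallskip
1. In \cite{SV}, \eqref{eq:bracket} appears with $4\pi$ in place of $2\pi$,
so the leading coefficient is too small by a factor $\sqrt2$. The factor
enters through the normalization of the quasimodes, where one should use
$\int\e^{-\kappa s^2/h}ds=\sqrt{\pi h/\kappa}$. The constant in
\eqref{eq:airy} agrees with the resolvent norm of the complex Airy operator
in \cite[Corollary 1.4]{BM13} and \cite{AS22}.

2. On the circle, the factors $|\xi|$ in the bounds and remainders of
\cite[Theorems 2.1, 2.3, 2.4]{SV} must be read as $|\rho|$, and the explicit
form \eqref{eq:airy} belongs to the line only. For instance, test functions
$\chi(h^{-1/3}(y-\pi))$ show that $t_0$ and $t_1$ are $\mO(h^{2/3})$ when
$\xi=1+\mO(h^{2/3})$.

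3. Theorem 2.5 of \cite{SV} is printed for
$\mathrm{Spec}(P^*P)\cap[\e^{-b/h},\e^{-a/h}]$. Its proof counts the
singular values in the interval of \eqref{eq:weyl1}, and \eqref{eq:weyl1} is
the result obtained there. Without the factor $\sqrt h$ one has
\eqref{eq:weyl2}. The two remainders are of the same order when $\delta$ is
at most a fixed positive power of $h$. For fixed $\delta$, the term
$\log h^{-1}$ cannot be removed, see Remark \ref{rem:log}.

\subsection{Notation}
Norms and scalar products $(\cdot|\cdot)$ are those of $L^2(Y)$. We write
$A\asymp B$ if $B/C\leq A\leq CB$. The constants $C$, and those in $\mO$ and
$\asymp$, are independent of $h,\xi,\delta,a,b$.

\section{A priori estimates}

\subsection{Invertibility and monotonicity}
For fixed $h$ and $\xi$, the identity
$\|P_\xi u\|^2=\|hu'\|^2+\|f'u\|^2-h(f''u|u)$ shows that the graph norm of
$P_\xi$ is equivalent to the natural norm of $\mathcal D$. (On the line, use
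$f''=o(f'^2)$ at infinity.) So $P_\xi$ is closed. As $\mathcal D$ is
compactly embedded in $L^2$, the spectrum of $P_\xi^*P_\xi$ is discrete, and
\begin{equation}\label{eq:min}
 t_0(\xi)=\min_{0\neq u\in\mathcal D}\|P_\xi u\|/\|u\|.
\end{equation}
On the circle, the reflection $y\mapsto\pi-y$ transforms $P_\xi$ into
$-P_{-\xi}$, so the $t_k$ are even in $\xi$. Also $t_0(0)=0$, since
$P_0\e^{-\phi/h}=0$.

\begin{lem}\label{lem:mono}
Let $\xi\in\R$ when $Y=\R$, and $\xi>0$ when $Y=S^1$. Then
$P_\xi:\mathcal D\to L^2$ is bijective, $t_0(\xi)\geq-\rho$, and
\begin{equation}\label{eq:mono}
 t_0(\xi)\leq t_0(\xi+s)\leq t_0(\xi)+s,\qquad s\geq0 .
\end{equation}
\end{lem}

\begin{proof}
The function $\e^{-f/h}$ is not in $L^2(\R)$ in the first case and is not
periodic in the second. Hence $t_0(\xi)>0$, and the range of $P_\xi$ is
closed. If $v$ is continuous with compact support in $Y$, then
\begin{equation*}
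 u(y)=\frac1h\int_{-\infty}^y\e^{-(\xi(y-w)+\phi(y)-\phi(w))/h}\,v(w)\,dw
\end{equation*}
belongs to $\mathcal D$ and solves $P_\xi u=v$. So $P_\xi$ is bijective. The
kernel is positive and decreasing in $\xi$, whence
$|P_{\xi+s}^{-1}v|\leq P_\xi^{-1}|v|$. Since $t_0(\xi)=\|P_\xi^{-1}\|^{-1}$,
this gives the first inequality in \eqref{eq:mono}. The second follows from
\eqref{eq:min} and $P_{\xi+s}=P_\xi+s$. Finally,
$\mathrm{Re}\,(P_\xi u|u)=(f'u|u)\geq-\rho\|u\|^2$.
\end{proof}

\subsection{The phase between turning points}
Let $\rho>0$, and let $Z\subset\R$ be the set of zeros of $f'$.

\begin{lem}\label{lem:phase}
Distinct points of $Z$ are at distance at least $\kappa$. If no point of
$Z$ lies strictly between $w$ and $y$, then
\begin{equation}\label{eq:phase}
 |f(y)-f(w)|\geq\frac\kappa{4\pi}(y-w)^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $\ell(y,w)=|y-w|$, $c=1$ on the line, and
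$\ell(y,w)=|\e^{iy}-\e^{iw}|$, $c=1/2$ on the circle. Factoring $y^2-y_+^2$
or $\cos y-\cos y_+$, we find
\begin{equation*}
 |f'(s)|=c\,\ell(s,y_+)\,\ell(s,y_-),\qquad \ell(y_+,y_-)=\kappa/c .
\end{equation*}
The second identity gives the first claim. By the triangle inequality, it
also shows that the larger of the numbers $\ell(s,y_\pm)$ is at least
$\kappa/(2c)$. The smaller one is at least $\frac2\pi\dist(s,Z)$. Thus for
$s$ between $w$ and $y$,
\begin{equation*}
 |f'(s)|\geq\frac\kappa\pi\dist(s,Z)\geq\frac\kappa\pi\min(|s-w|,|s-y|).
\end{equation*}
As $f'$ has constant sign there, integration gives \eqref{eq:phase}.
\end{proof}

\section{The inverse of $P_\xi$}

\subsection{An exact formula}
Let $\rho>0$. Put $J=\,]y_-,+\infty[$ when $Y=\R$, and $J=\,]y_--2\pi,y_-[$
when $Y=S^1$. Define
\begin{equation*}
 e_+=\e^{-(f-f(y_+))/h}\ \text{ on }J,\qquad
 e_-=\e^{(f-f(y_-))/h}\ \text{ on }-J .
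\end{equation*}
On the line we extend $e_\pm$ by $0$. On the circle, $J$ and $-J$ are period
intervals. In both cases $e_\pm\in L^2(Y)$. Since $f$ is odd,
$e_-(y)=e_+(-y)$, and so $\|e_-\|=\|e_+\|$.

The turning points cut $Y$ into intervals on which $f$ is monotone. These
are the two components of $J\setminus\{y_+\}$ and, on the line,
$]-\infty,y_-[$. For such an interval $I$, let $y_I$ be the end at which $f$
is smallest. Thus $y_I=y_+$, except that $y_I=-\infty$ for
$I=\,]-\infty,y_-[$. Set
\begin{equation*}
 Rv(y)=\frac1h\int_{y_I}^y\e^{(f(w)-f(y))/h}\,v(w)\,dw,\qquad y\in I .
\end{equation*}

\begin{prop}\label{prop:exact}
We have $\|R\|\leq2\pi/\sqrt{\kappa h}$, and for every $u\in\mathcal D$,
\begin{equation}\label{eq:two}
 u=u(y_+)\,e_++RP_\xi u,\qquad (P_\xi u|e_-)=m\,u(y_+),
\end{equation}
where $m=h\e^{-S_0/h}$ when $Y=\R$ and $m=h(\e^{-S_l/h}-\e^{-S_r/h})$ when
$Y=S^1$.
\end{prop}

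\begin{proof}
In the integral defining $R$ we have $f(w)\leq f(y)$. By \eqref{eq:phase},
the kernel of $R$ on each $I$ is bounded in modulus by
$h^{-1}\e^{-\kappa(y-w)^2/(4\pi h)}$. The integral of this Gaussian is
$2\pi/\sqrt{\kappa h}$, so Young's inequality gives the bound on $R$.

Both identities come from
\begin{equation*}
 h\,(\e^{f/h}u)'=\e^{f/h}P_\xi u .
\end{equation*}
Integrating from $y_I$ to $y$ gives the first. On the line there is no
boundary term at $-\infty$, since $u$ is bounded and $f\to-\infty$ there.
Integrating over $-J$ gives $(P_\xi u|e_-)=h\,[e_-u]_{\partial(-J)}$. On the
line, $-J=\,]-\infty,y_+[$, and this equals $h\e^{-S_0/h}u(y_+)$. On the
circle, $-J=\,]y_+,y_++2\pi[$. The function $u$ has the value $u(y_+)$ at
both ends, while by \eqref{eq:arcs} $e_-$ has the limits $\e^{-S_r/h}$ at
the left end and $\e^{-S_l/h}$ at the right end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
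The span of the first two eigenfunctions of $P_\xi^*P_\xi$ contains a
function $u\neq0$ with $u(y_+)=0$. By \eqref{eq:two},
$\|u\|\leq\|R\|\,\|P_\xi u\|\leq\|R\|\,t_1\|u\|$.
\end{proof}

Note that $|m|=h\theta\e^{-S_0/h}$. If $Y=S^1$ and $\xi=0$, both sides of
\eqref{eq:tunnel} vanish. In all other cases $P_\xi$ is bijective and
$m\neq0$, so \eqref{eq:two} says that
\begin{equation}\label{eq:inverse}
 P_\xi^{-1}=\frac1m\,(\,\cdot\,|e_-)\,e_++R .
\end{equation}
Taking norms, we get for every $h>0$
\begin{equation}\label{eq:norms}
 \left|\frac1{t_0(\xi)}-\frac{\|e_+\|^2}{|m|}\right|
 \leq\frac{2\pi}{\sqrt{\kappa h}} .
\end{equation}

\subsection{The smallest singular value}
It remains to evaluate $\|e_+\|^2$. This is Laplace's method; we give the
details because the remainder has to be uniform in $\xi$.

\begin{lem}\label{lem:laplace}
If $\kappa^3\geq h$, then
$\|e_+\|^2=\sqrt{\pi h/\kappa}\,\bigl(1+\mO(h/\kappa^3)\bigr)$.
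\end{lem}

\begin{proof}
Let $g(s)=f(y_++s)-f(y_+)$ and $\gamma=f'''(y_+)/6$. In both models
$|f'''|\leq2$ and $|f^{(4)}|\leq1/\kappa$, so
\begin{equation*}
 \bigl|g-\tfrac12\kappa s^2\bigr|\leq|s|^3,\qquad
 \bigl|g-\tfrac12\kappa s^2-\gamma s^3\bigr|\leq s^4/\kappa .
\end{equation*}
If $y_++s\in J$, then by \eqref{eq:phase} both $2g(s)$ and $\kappa s^2$ are
at least $\kappa s^2/(2\pi)$. Taylor's formula for the exponential,
between $-\kappa s^2/h$ and $-2g(s)/h$, therefore gives
\begin{equation*}
 \Bigl|1_J(y_++s)\,\e^{-2g(s)/h}
 -\Bigl(1-\frac{2\gamma s^3}h\Bigr)\e^{-\kappa s^2/h}\Bigr|
 \leq C\Bigl(\frac{s^4}{\kappa h}+\frac{s^6}{h^2}\Bigr)
 \e^{-\kappa s^2/(2\pi h)} .
\end{equation*}
This also holds when $y_++s\notin J$, since then $|s|^3\geq\kappa^3\geq h$
by Lemma \ref{lem:phase}. Now integrate over $s\in\R$. The odd term drops
out, and the right hand side contributes $\mO(\sqrt{h/\kappa}\;h/\kappa^3)$.
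\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:edge} and \ref{thm:tunnel}]
By symmetry we may assume that $\xi>0$ when $Y=S^1$.

\smallskip
1. Let $\rho\geq h^{2/3}$, and multiply \eqref{eq:norms} by
$T=\sqrt{\kappa/(\pi h)}\,|m|$. By Lemma \ref{lem:laplace} and \eqref{eq:S},
\begin{equation*}
 T/t_0=1+\mO(h/\kappa^3)+\mO(\e^{-S_0/h})=1+\mO(h\rho^{-3/2}).
\end{equation*}
Hence there is a constant $C_1\geq1$ such that \eqref{eq:tunnel} holds for
$\rho\geq C_1h^{2/3}$, and
\begin{equation}\label{eq:rough}
 T/2\leq t_0\leq2T,\qquad \rho\geq C_1h^{2/3}.
\end{equation}

2. Given $C_0$, let $\xi_1$ be the point where
$\rho=\max(C_0,C_1)h^{2/3}$, with $h_0$ so small that this is at most $1/2$.
At $\xi_1$ we have $\kappa\asymp h^{1/3}$, $S_0\asymp h$ and $\theta\asymp1$.
So $t_0(\xi_1)\asymp h^{2/3}$ by \eqref{eq:rough}. If
$\rho(\xi)\leq C_0h^{2/3}$, then $\xi\geq\xi_1$, and Lemma \ref{lem:mono}
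gives
\begin{equation*}
 \max\bigl(t_0(\xi_1),-\rho(\xi)\bigr)\leq t_0(\xi)
 \leq t_0(\xi_1)+\rho(\xi_1)-\rho(\xi).
\end{equation*}
This proves Theorem \ref{thm:edge}.

\smallskip
3. If $0<\rho\leq C_1h^{2/3}$, then $t_0\asymp h^{2/3}$ by step 2, and
$T\asymp h^{1/2}\rho^{1/4}$. So $t_0/T\asymp(h\rho^{-3/2})^{1/6}$. Since
$h\rho^{-3/2}\geq C_1^{-3/2}$, \eqref{eq:tunnel} holds in this range too.
\end{proof}

\section{Counting singular values}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Constants may now depend on $K$, but not on $C_0$. Put $L=\log\delta^{-1}$
and $M=\delta^{3/2}/h$, so that $M\geq C_0L\geq C_0\log2$. Then
$\log h^{-1}=\log M+\frac32L$, and
\begin{equation}\label{eq:small}
 \frac{h\log h^{-1}}a\leq K\Bigl(\frac{\log M}M+\frac3{2C_0}\Bigr).
\end{equation}
By taking $C_0$ large we make both $h$ and the left hand side of
\eqref{eq:small} as small as we wish.

\smallskip
1. The interval in \eqref{eq:weyl1} is then contained in $]0,h]$. By
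Theorems \ref{thm:edge} and \ref{thm:gap}, $t_k(\xi)\geq h^{2/3}/C>h$ if
$k\geq1$ or $\rho\leq C_1h^{2/3}$. On the circle, $t_0(0)=0$ does not count
either. So the left hand side of \eqref{eq:weyl1} is the number of points
$\xi$ in
\begin{equation*}
 \Lambda=\{\xi\in h\Z\setminus\{0\};\ \rho>C_1h^{2/3}\}
\end{equation*}
for which $F(\xi):=-h\log(t_0(\xi)/\sqrt h)$ belongs to $[a,b]$.

\smallskip
2. On $\Lambda$ we have $1-\e^{-2\pi}\leq\theta\leq1$, so \eqref{eq:rough}
gives
\begin{equation}\label{eq:F}
 |F-S_0|\leq Ch\,(1+|\log\rho|).
\end{equation}
The right hand side is $\mO(h\log h^{-1})$ when $\rho\leq1$, and $\mO(hS_0)$
when $\rho\geq1$. By \eqref{eq:small}, it is at most $(a+S_0)/4$. Suppose
that one of $F(\xi)$, $S_0(\xi)$ lies in $[a,b]$. Then
$a/2\leq S_0(\xi)\leq2b$, hence $\delta/C\leq\rho\leq C$ by \eqref{eq:S},
and \eqref{eq:F} improves to $|F-S_0|\leq ChL$. So the conditions
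$F\in[a,b]$ and $S_0\in[a,b]$ can disagree only in the set
\begin{equation*}
 \{\xi;\ \rho\geq\delta/C,\ \dist(S_0(\xi),\{a,b\})\leq ChL\}.
\end{equation*}
By \eqref{eq:S}, this set is covered by four intervals of length
$\mO(hL/\sqrt\delta)$. It therefore contains $\mO(L/\sqrt\delta)$ points of
$h\Z$.

\smallskip
3. The set $\{\xi;\ a\leq S_0(\xi)\leq b\}$ consists of at most two
intervals, and $\rho>C_1h^{2/3}$ on it because $a/h$ is large. So it contains
$W(a,b)+\mO(1)$ points of $\Lambda$. This proves \eqref{eq:weyl1}.

\smallskip
4. Let $\tau=\frac h2\log h^{-1}\leq a/2$. Applying \eqref{eq:weyl1} with
$a-\tau$, $b-\tau$, $2K$ in place of $a$, $b$, $K$, we get
\begin{equation}\label{eq:shift}
 N\bigl([\e^{-b/h},\e^{-a/h}]\bigr)=W(a-\tau,b-\tau)+\mO(L/\sqrt\delta).
\end{equation}
By \eqref{eq:S}, $W(a-\tau,b-\tau)=W(a,b)+\mO(\tau/(h\sqrt\delta))$. Since
$L\leq\log h^{-1}$, \eqref{eq:weyl2} follows.
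\end{proof}

\begin{rem}\label{rem:log}
On the line, $W(a,b)=h^{-1}(3/4)^{2/3}(b^{2/3}-a^{2/3})$. For fixed $0<a<b$,
\eqref{eq:shift} thus gives
$N([\e^{-b/h},\e^{-a/h}])-W(a,b)\asymp\log h^{-1}$ as $h\to0$.
\end{rem}

\end{document}
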